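\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{RHproblem}[proposition]{RH problem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\title[The Robin problem for NLS with rough and non-decaying data]{The Robin problem for the nonlinear Schr\"odinger equation with rough and non-decaying data}
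\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the focusing and defocusing cubic nonlinear Schr\"odinger equations on the half-line with a Robin boundary condition. For initial data in $H^{1,1}(\RR_+)$, Lee and Lenells expressed the solution through a Riemann--Hilbert problem. They assumed generic data in the focusing case, and solvability of that problem in the defocusing case with an attractive boundary. We prove a representation theorem that needs neither assumption and holds for every real Robin parameter. The datum may be any sum of an element of $H^s(\RR_+)$, $s>-1/2$, and a non-decaying function of positive H\"older or uniformly local Sobolev regularity. In particular, the Robin problem is globally well-posed in $H^s(\RR_+)$ for $-1/2<s\le0$. Examples show that the regularity thresholds for non-decaying data are sharp.
\end{abstract}

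\maketitle

\section{Introduction}
The Robin problem for the nonlinear Schr\"odinger (NLS) equation is
\begin{equation}\label{NLS}
iu_t+u_{xx}-2\lambda|u|^2u=0\quad(x,t>0),\qquad u_x(0,t)+qu(0,t)=0,\qquad u(\cdot,0)=u_0.
\end{equation}
Here $q\in\RR$, and the equation is defocusing for $\lambda=1$ and focusing for $\lambda=-1$. The boundary condition is linearizable in the sense of Fokas \cite{F,FIS}. One therefore expects $u$ to be determined by a Riemann--Hilbert (RH) problem built from $u_0$ alone. For decaying data and $\lambda=-1$, this was carried out by Deift and Park \cite{DP} and by Its and Shepelsky \cite{IS}. For $\lambda=1$, the B\"acklund extension of $u$ to $x<0$ can be singular, and Deift \cite{D} listed this case as an open problem.

Lee and Lenells \cite[Theorem 1]{LL} proved an RH representation for both signs, for $q\ne0$ and data in $H^{1,1}=\{f\in H^1(\RR_+):xf\in L^2\}$. When $\lambda=-1$, they exclude real and multiple zeros of a spectral function, as well as certain common zeros. When $\lambda=1$ and $q>0$, they assume that the RH problem is solvable. Focusing data that approach a plane wave are studied in \cite{KSZ}. For inhomogeneous Robin conditions, see \cite{HM} for local well-posedness above $H^{1/2}$, and \cite{ACK} for asymptotics under decay and spectral assumptions.

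More is known for the Cauchy problem on the line. Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV} proved global well-posedness in $H^s(\RR)$ for all $s$ above the scaling exponent $-1/2$. The problem of bounded data without decay is discussed in \cite{DSS}. Global solutions were recently constructed for $W^{5,\infty}$ data by Kotani, Wang, Xu and Zhang \cite{KWXZ}, and for defocusing $M^{\infty,1}$ data by Klaus \cite{K}. In this paper we extend the representation theorem of \cite{LL} to a class that contains the half-line versions of these Sobolev spaces.

\subsection{Description of main results}
Theorem \ref{mainth} holds for $\lambda=\pm1$, all $q\in\RR$, and a class of data containing
\[
H^{s}(\RR_+)+H^{s'}_{\mathrm{ul}}(\RR_+),\qquad s>-\tfrac12,\quad s'>0,
\]
where $H^{s'}_{\mathrm{ul}}$ is the uniformly local Sobolev space. It states that an RH problem built from the Weyl function of $u_0$ is uniquely solvable for all $x,t\ge0$ and reconstructs the solution. Global existence is part of the conclusion. In this generality ``solution'' means, as in \cite{HKV}, the unique continuous extension of the flow on regular data. If $s\ge0$ and $s'>1/2$, it is also the unique weak solution.

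Theorem \ref{weakth} shows that every weak solution has this representation. Theorem \ref{decayth} returns to the RH problem of \cite{LL} and proves that the solvability assumption made there always holds. Theorem \ref{sharpth} shows, for $q=0$, that neither $s'>0$ nor $s'>1/2$ can be extended to its endpoint. We do not treat data that grow at infinity, nor long-time asymptotics outside $H^{1,1}$.

\subsection{Methods}
As in Zhou's treatment of spectral singularities \cite{Zh}, we place the contour beyond the spectrum. For the use of Weyl functions in place of scattering data, see \cite{SSR,KWXZ}. The boundary enters through the symmetry of the Lax pair used in \cite{F,IS,LL}. Our jump matrix is unbounded, and uniqueness follows from the Phragm\'en--Lindel\"of principle, as in proofs of Borg--Marchenko theorems \cite{B}.

Existence rests on a priori estimates, and no vanishing lemma is needed. We use conserved densities depending on the spectral parameter, following \cite{KT,KVZ,HKV}. The idea of extracting local smoothing from them is from \cite{HKV}. We localize the density at frequency $N$ to windows of length $N$ and add an exact boundary correction. This controls the solution for a time that depends only on its mean mass density. The mean density is almost conserved on long windows, so the step can be repeated. Frequency envelopes are due to Tao \cite{T}. For related uses of windows and uniformly local norms, see \cite{Ze,K}.

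\subsection{Organization of the paper}
Section \ref{resultsec} contains the statements, and Section \ref{spectralsec} treats the Weyl function. In Section \ref{mfromusec} we construct the RH solution from a given weak solution. The a priori estimates are in Section \ref{apriorisec}. Theorems \ref{mainth} and \ref{decayth} are proved in Sections \ref{proofsec} and \ref{decaysec}, and the examples are in Appendix \ref{exampleapp}.

\subsection{Notation}
\begin{enumerate}[$-$]
\item $\RR_+=[0,\infty)$, and local spaces on $\RR_+$ include the endpoint. Data and solutions are identified with their even extensions in $x$. For $|s|<1/2$ this identifies $H^s(\RR_+)$ with the even part of $H^s(\RR)$.

\item $[A]_1$, $[A]_2$ are the columns of a matrix $A$, and $|A|$ is its operator norm. We put
\[
\sigma_3=\diag(1,-1),\qquad \mathsf J=\begin{psmallmatrix}0&1\\ \lambda&0\end{psmallmatrix},\qquad \theta=kx+2k^2t,\qquad \zeta=-2ik .
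\]

\item We fix $0<\beta<\alpha<1/2$ and put $\nu=1/2-\beta$. Constants implicit in $\lesssim$ depend only on $\alpha$ and $\beta$.

\item $K,M,N,\kappa$ belong to $\{1,2,4,\dots\}$. We fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. With $D=-i\partial_x$, let $S_N=\chi(D/N)$, $P_1=S_1$, and $P_N=S_N-S_{N/2}$ for $N\ge2$. We write $\langle\xi\rangle=(1+\xi^2)^{1/2}$.

\item $\|f\|_{(L)}=\sup_{y\in\RR}\|f\|_{L^2(y,y+L)}$ and $\|f\|_{(\infty)}=\|f\|_{L^2(\RR)}$. On a given time interval $[0,T]$, let $\|f\|_\cG=\sup_{y\in\RR}\|f\|_{L^2((y,y+1)\times(0,T))}$.
\end{enumerate}
These norms are translation invariant, so convolution with a finite measure is bounded in them. In particular, smooth Fourier multipliers obey the usual bounds on dyadic frequency blocks. We also use $\|f\|_{(L')}\le(1+L'/L)^{1/2}\|f\|_{(L)}$, and Bernstein's inequality $\|f\|_\infty\lesssim M^{1/2}\|f\|_{(1)}$ for $f$ with spectrum in $[-2M,2M]$.

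\subsection{Definitions of data classes and solutions}
\begin{definition}
The spaces $\cX_\beta$ and $\cY$ consist of the even tempered distributions $f$ for which, respectively,
\[
\|f\|_{\cX_\beta}=\sup_NN^{-\beta}\|P_Nf\|_{(N)}<\infty,\qquad \sum_N\|P_Nf\|_{(N)}^2<\infty .
\]
\end{definition}
The length $N$ is comparable to the distance that a wave of frequency $N$ travels in unit time. If $f\in H^s_{\mathrm{ul}}(\RR_+)$ or $f\in C_b^s(\RR_+)$ with $0<s<1$, then $\|f(\cdot+y)-f\|_{(1)}\le C|y|^s$, and hence $\|P_Nf\|_{(N)}\le CN^{1/2-s}$. Together with Plancherel's theorem, this gives
\[
H^{-\beta}+H^{\nu}_{\mathrm{ul}}+C_b^{\nu}\subset\cX_\beta,\qquad L^2+H^s_{\mathrm{ul}}+C^s_b\subset\cY\subset\cX_\beta\quad(s>\tfrac12).
\]

\begin{definition}\label{weakdef}
A \emph{weak solution} of \eqref{NLS} on $[0,T]$ is a function $u\in C([0,T];L^2_\loc(\RR_+))\cap L^3_\loc(\RR_+\times[0,T])$ with $\sup_t\|u(t)\|_{(1)}<\infty$ such that
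\[
i\int_0^\infty(u(t)-u_0)\phi\,dx+\int_0^t\!\!\int_0^\infty\big(u\phi''-2\lambda|u|^2u\phi\big)\,dx\,dt'=0
\]
for all $t\in[0,T]$ and all $\phi\in C_c^\infty(\RR_+)$ with $\phi'(0)+q\phi(0)=0$.
\end{definition}
By \cite[Proposition 2.2]{LL}, for $\lambda=\pm1$, $q\in\RR$ and $u_0\in H^{1,1}$, the Duhamel form of \eqref{NLS} has a unique solution in $C([0,\infty);H^{1,1})$. (It is written there in the time variable $2t$.) We call it the \emph{$H^{1,1}$ solution}. Pairing Duhamel's formula with $\phi$ shows that it is a weak solution.

\section{Main results}\label{resultsec}
The Lax pair of \eqref{NLS} is $\psi_x=\mathsf L\psi$, $\psi_t=\mathsf M\psi$, where
\[
\mathsf U=\begin{pmatrix}0&u\\ \lambda\bar u&0\end{pmatrix},\qquad \mathsf L=-ik\sigma_3+\mathsf U,\qquad \mathsf M=-(2ik^2+i\lambda|u|^2)\sigma_3+2k\mathsf U+i\sigma_3\mathsf U_x .
\]
For $\eta>0$ let
\[
\Omega_\pm=\{|k|>\eta,\ \pi/6<\pm\arg k<5\pi/6\},\qquad \Omega_0=\CC\setminus(\bar\Omega_+\cup\bar\Omega_-),
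\]
where a bar over a set denotes closure.

\begin{proposition}[Properties of the spectral function]\label{weylprop}
Let $u$ be an even tempered distribution with
\begin{equation}\label{Bbound}
\|P_Nu\|_{(1)}\le BN^\beta\quad\text{for all }N .
\end{equation}
There is $\eta_0(B)\ge1$ such that the following hold for $\eta\ge\eta_0(B)$ and $k\in\bar\Omega_+$.
\begin{enumerate}[$(i)$]
\item The solutions $\psi\in H^{1-\alpha}_\loc$ of $\psi_x=\mathsf L\psi$ that are bounded on $\RR_+$ form a one-dimensional space.
\item The Weyl function $\psi_1(0,k)/\psi_2(0,k)$ is analytic near $\bar\Omega_+$ and has modulus at most $1/2$.
\item If $u^n\to u$ in distributions and all $u^n$ satisfy \eqref{Bbound}, then the Weyl functions converge pointwise.
\end{enumerate}
\end{proposition}
The proof is in Section \ref{spectralsec}. Condition \eqref{Bbound} holds for some $B$ if $u\in\cX_\beta$ or $\|u\|_{(1)}<\infty$.

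\subsection{Representation theorems}
Let $u_0$ satisfy \eqref{Bbound}, let $\gamma_0(k)$ be its Weyl function, and fix $\eta\ge\max(\eta_0(B),|q|)$. Define
\[
W(k)=\begin{pmatrix}1&\gamma_0(k)\\ -\lambda\frac{2k+iq}{2k-iq}\,\overline{\gamma_0(-\bar k)}&1\end{pmatrix}\quad(k\in\bar\Omega_+),\qquad W(k)=\mathsf J\,\overline{W(\bar k)}\,\mathsf J^{-1}\quad(k\in\bar\Omega_-).
\]
Note that $|\det W|\ge1/4$.

\begin{RHproblem}\label{RH}
Find a $2\times2$ matrix function $m(x,t,\cdot)$ such that:
\begin{enumerate}[$(a)$]
\item Its restrictions $m_+$, $m_-$, $m_0$ to $\Omega_+$, $\Omega_-$, $\Omega_0$ are analytic and extend continuously to the closures.
\item $m_\pm=m_0\,e^{-i\theta\sigma_3}We^{i\theta\sigma_3}$ on $\partial\Omega_\pm$.
\item $m_\pm\to I$ as $k\to\infty$ in $\bar\Omega_\pm$.
\item $|m_0|\le Ce^{C|k|^2}$ for some $C=C(x,t)$.
\end{enumerate}
\end{RHproblem}

\begin{theorem}[Representation of the solution of the Robin problem]\label{mainth}
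Let $\lambda=\pm1$, $q\in\RR$, $0<\beta<\alpha<1/2$ and $u_0\in\cX_\beta$. Then RH problem \ref{RH} has exactly one solution for each $x,t\ge0$. The limit
\begin{equation}\label{recover}
u(x,t)=2i\lim_{k\to i\infty}k\,m_{12}(x,t,k)
\end{equation}
exists in $C([0,T];H^{-\alpha}(0,X))$ for all $T,X>0$. It satisfies $u(0)=u_0$ and $\sup_{t\le T}\|u(t)\|_{\cX_\beta}<\infty$, and it is the global solution of \eqref{NLS} in the following senses.
\begin{enumerate}[$(a)$]
\item If $u_0\in H^{1,1}$, then $u$ is the $H^{1,1}$ solution. If $u_0^n$ is bounded in $\cX_\beta$ and $u_0^n\to u_0$ in distributions, then $u^n\to u$ in $C([0,T];H^{-\alpha}(0,X))$. Every $u_0\in\cX_\beta$ is such a limit of $H^{1,1}$ data.
\item If $u_0\in\cY$, then $u$ is the unique weak solution on every interval $[0,T]$.
\item For $-1/2<s\le0$, the map $u_0\mapsto u$ is continuous from $H^s(\RR_+)$ to $C([0,T];H^s(\RR_+))$.
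\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{proofsec}.
\end{proof}

\begin{theorem}[Representation of weak solutions]\label{weakth}
Let $\lambda=\pm1$, $q\in\RR$, and let $u$ be any weak solution on $[0,T]$. Then RH problem \ref{RH} has exactly one solution for $x\ge0$, $0\le t\le T$, and \eqref{recover} holds at every Lebesgue point of $u(\cdot,t)$. In particular, weak solutions are unique.
\end{theorem}
\begin{proof}
See Section \ref{mfromusec}.
\end{proof}

\subsection{The defocusing equation with decaying data}
Let $\lambda=1$, $q>0$ and $u_0\in H^{1,1}$. For $\im k\ge0$, let $(b(k),a(k))^T$ be the value at $x=0$ of the Jost solution asymptotic to $e^{ikx}(0,1)^T$ at $+\infty$. Thus $\gamma_0=b/a$. Following \cite{LL}, put
\begin{align*}
\Delta(k)&=(2k-iq)a(k)\overline{a(-\bar k)}+(2k+iq)b(k)\overline{b(-\bar k)},&&\im k\ge0,\\
r(k)&=\big[(2k-iq)\overline{b(k)a(-k)}+(2k+iq)\overline{a(k)b(-k)}\big]/\Delta(k),&&k\in\RR.
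\end{align*}
By \cite[Proposition 2.1]{LL}, in the closed upper half-plane $a$ has no zeros, $\Delta(k)/(2k)\to1$ at infinity, and $\Delta$ has exactly one zero $\xi_1$, which is simple and not real. Let $\mathsf c=-(2\xi_1+iq)\overline{b(-\bar\xi_1)}/(a(\xi_1)\Delta'(\xi_1))$.

The RH problem of \cite{LL} asks for a function $\hat m(x,t,\cdot)$, analytic off $\RR\cup\{\xi_1,\bar\xi_1\}$ and tending to $I$ at infinity. It must have continuous boundary values on $\RR$ and at most simple poles, and satisfy
\begin{equation}\label{LLRH}
\begin{gathered}
\hat m(k+i0)=\hat m(k-i0)\begin{pmatrix}1-|r|^2&\bar re^{-2i\theta}\\ -re^{2i\theta}&1\end{pmatrix},\qquad k\in\RR,\\
\Res_{k=\xi_1}[\hat m]_1=\mathsf c\,e^{2i\theta}[\hat m]_2\big|_{k=\xi_1},\qquad \Res_{k=\bar\xi_1}[\hat m]_2=\bar{\mathsf c}\,e^{-2i\theta}[\hat m]_1\big|_{k=\bar\xi_1}.
\end{gathered}
\end{equation}

\begin{theorem}[Solvability for $\lambda=1$, $q>0$]\label{decayth}
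For every $u_0\in H^{1,1}$, the RH problem \eqref{LLRH} has a solution for all $x,t\ge0$. Thus the solvability hypothesis of \cite[Theorems 1 and 3]{LL} is always satisfied.
\end{theorem}
\begin{proof}
See Section \ref{decaysec}.
\end{proof}

\subsection{Sharpness}
\begin{theorem}[Failure at the endpoints]\label{sharpth}
Let $\lambda=\pm1$ and $q=0$.
\begin{enumerate}[$(a)$]
\item There is a bounded smooth datum, hence one in $\cX_{1/2}$, for which \eqref{recover} defines a smooth solution for $t<1$ that has no limit in $H^{-\alpha}(0,1)$ as $t\uparrow1$, for any $\alpha<1/2$.
\item There is a datum in $C_b^{1/2}\cap H^{1/2}_{\mathrm{ul}}$ for which no weak solution exists on $[0,1]$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{exampleapp}.
\end{proof}

\section{Properties of the spectral function}\label{spectralsec}
If $\psi_x=\mathsf L\psi$, then $\gamma=\psi_1/\psi_2$ satisfies the Riccati equation
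\begin{equation}\label{riccati}
\gamma_x=\zeta\gamma+u-\lambda\bar u\gamma^2 .
\end{equation}
We say that $\zeta$ \emph{has size $N$} if $N/2\le|\zeta|\le2N$ and $\re\zeta\ge|\zeta|/3$. Define
\begin{gather*}
A_\zeta f(x)=\zeta(\zeta-\partial_x)^{-1}f(x)=\int_0^\infty\zeta e^{-\zeta y}f(x+y)\,dy,\\
\|f\|_{r,N,L}=\|\langle D/N\rangle^rf\|_{(L)},\qquad [f]_N=N^{1/2}\|f\|_{1-\alpha,N,1/N},\qquad \mu_N(u)=N^{-1/2}\|u\|_{-\alpha,N,1/N}.
\end{gather*}
The norms $\|\cdot\|_{r,N,L}$ increase with $r$ and $L$. The notation $[f]_N$ is used as a norm only for scalar functions.

\begin{lemma}\label{productlemma}
Let $1/N\le L\le\infty$ and $|r|\le1-\alpha$. Let $\zeta$ have size $N$, and let $I$ be an interval of length at most $L$. Then
\begin{gather}
\|f\|_\infty\lesssim[f]_N\lesssim\|f\|_\infty+N^{-1}\|f'\|_\infty,\qquad \|fg\|_{r,N,L}\lesssim[f]_N\|g\|_{r,N,L},\label{prod1}\\
\Big|\int_Ifg\Big|\lesssim\|f\|_{-\alpha,N,L}\|g\|_{1-\alpha,N,L},\qquad \|A_\zeta f\|_{1-\alpha,N,L}\lesssim\|f\|_{-\alpha,N,L},\label{prod2}\\
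\|f\|_{1-\alpha,1,1}\lesssim N^{1-\alpha}\|f\|_{1-\alpha,N,1}.\label{prod3}
\end{gather}
\end{lemma}
\begin{proof}
By scaling, take $N=1$ in \eqref{prod1}--\eqref{prod2}. The kernels of $\langle D\rangle^r$ and $A_\zeta$ are smooth and exponentially decaying away from the origin. Hence $\|f\|_{r,1,L}^2$ is comparable to $\sup_y\sum_{n\in\mathbb Z,\,|n-y|\le L}\|\chi(\cdot-n)f\|^2_{H^r}$. The claims then reduce to the following standard facts (see \cite{S} for the last two):
\begin{enumerate}[$-$]
\item $A_\zeta$ gains one derivative, and $H^1\subset H^{1-\alpha}\subset L^\infty$;
\item $H^{1-\alpha}\cdot H^r\subset H^r$ for $|r|\le1-\alpha$;
\item indicator functions of intervals are uniformly bounded multipliers of $H^\alpha$.
\end{enumerate}
For \eqref{prod3}, write $\langle\xi\rangle^r\langle\xi/N\rangle^{-r}=N^r\big(1-\frac{N^2-1}{N^2+\xi^2}\big)^{r/2}$ with $r=1-\alpha$. By the binomial series, this is the Fourier transform of a measure of mass at most $2N^r$.
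\end{proof}

\begin{lemma}\label{riccatilemma}
There is $\mu_*>0$ with the following property. If $\zeta$ has size $N$ and $\mu=\mu_N(u)\le\mu_*$, then \eqref{riccati} has exactly one solution on $\RR$ with $[\gamma]_N\le1$. It satisfies $|\gamma|\le1/2$ and
\begin{gather}
\zeta\gamma+A_\zeta u=\lambda A_\zeta(\bar u\gamma^2),\label{fixed}\\
[\gamma]_N\lesssim\mu,\qquad \|\zeta\gamma+A_\zeta u\|_{1-\alpha,N,L}\lesssim\mu^2\|u\|_{-\alpha,N,L}\quad(L\ge1/N).\label{cubic}
\end{gather}
The solutions of $\psi_x=\mathsf L\psi$ that are bounded on $\RR_+$ are the multiples of
\begin{equation}\label{weylsol}
\psi=\exp\Big(ikx+\lambda\int_0^x\bar u\gamma\Big)\,(\gamma,1)^T .
\end{equation}
\end{lemma}
\begin{proof}
When $[\gamma]_N<\infty$, equations \eqref{riccati} and \eqref{fixed} are equivalent. By Lemma \ref{productlemma}, the map $\gamma\mapsto-\zeta^{-1}A_\zeta(u-\lambda\bar u\gamma^2)$ has size and Lipschitz constant $\lesssim\mu$ on the ball $[\gamma]_N\le1$. This gives the fixed point, and \eqref{cubic} follows from the same lemma.

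The function \eqref{weylsol} solves the linear system. On intervals of length at most $1/N$ we have $|\int\bar u\gamma|\lesssim\mu^2$, while $\im k\ge N/12$. So \eqref{weylsol} decays exponentially as $x\to+\infty$ if $\mu_*$ is small. Its Wronskian with any bounded solution is constant, and therefore zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weylprop}]
From \eqref{Bbound},
\begin{equation}\label{mubound}
\|u\|_{-\alpha,N,1}\lesssim\sum_M\min(1,N/M)^\alpha BM^\beta\lesssim BN^\beta,\qquad \mu_N(u)\lesssim BN^{-\nu}.
\end{equation}
So Lemma \ref{riccatilemma} applies to all large $k\in\bar\Omega_+$. The Picard iterates are analytic in $k$. This proves $(i)$ and $(ii)$.

In $(iii)$, $u^n\to u$ strongly in $H^{-\alpha}_\loc$ because $\beta<\alpha$. Any subsequence of $\gamma^n$ has a further subsequence converging locally uniformly and weakly in $H^{1-\alpha}_\loc$. The squares converge in the same way. The limit therefore solves \eqref{riccati} and has $[\,\cdot\,]_N\le1$, so it equals $\gamma$.
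\end{proof}

Let $\mathsf T(x,y,k)$ be the matrix solution of $\mathsf T_x=\mathsf L\mathsf T$ with $\mathsf T(y,y,k)=I$.

\begin{lemma}\label{transferlemma}
Let $u$ be even and satisfy \eqref{Bbound}. For $|x-y|\le X$ and large $k\in\bar\Omega_+$, with constants depending only on $B$ and $X$,
\begin{gather}
\|\gamma\|_\infty\le C|k|^{-\nu},\qquad \Big|\int_y^x\bar u\gamma\Big|\le C|k|^{-2\nu},\qquad \|\gamma\|_{1-\alpha,1,1}\le C|k|^{\beta-\alpha},\label{gammabounds}\\
\mathsf T(x,y,k)=\big(I+O(|k|^{-\nu})\big)e^{-ik(x-y)\sigma_3}\big(I+O(|k|^{-\nu})\big).\label{Tasym}
\end{gather}
Moreover, there is $\ell_0=\ell_0(B)\in(0,1]$ such that for $R\ge1$,
\begin{equation}\label{Tshort}
|\mathsf T(x,y,k)-I|\le\tfrac14\qquad\text{if }k\in\CC,\ |k|\le R,\ |x-y|\le\ell_0/R .
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{cubic} and \eqref{mubound}, $\|\gamma\|_{1-\alpha,N,1}\lesssim BN^{\beta-1}$. With Lemma \ref{productlemma}, this gives \eqref{gammabounds}. Since $u$ is even, $\big(\overline{\psi_2(-x,-\bar k)},-\lambda\overline{\psi_1(-x,-\bar k)}\big)^T$ is a second solution, where $\psi$ is \eqref{weylsol}. Expressing $\mathsf T$ through these two solutions gives \eqref{Tasym}.

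Apply \eqref{Tasym} at $k_0=iKR$. Taking first $K$ large and then $\ell_0$ small, we get $|\mathsf T(x,y,k_0)-I|\le1/8$ for $|x-y|\le\ell_0/R$. Since $|k-k_0||x-y|\le(K+1)\ell_0$, variation of constants gives \eqref{Tshort} after decreasing $\ell_0$.
\end{proof}

\section{Construction of $m$ from $u$}\label{mfromusec}
By Morera's theorem, conditions $(a)$ and $(b)$ of RH problem \ref{RH} say that
\begin{equation}\label{mdef}
m_0=\Phi e^{i\theta\sigma_3},\qquad m_\pm=\Phi We^{i\theta\sigma_3}
\end{equation}
for an entire function $\Phi(x,t,\cdot)$. In particular, the choice of $\eta$ is immaterial.

\begin{lemma}\label{uniquelemma}
For each $(x,t)$, RH problem \ref{RH} has at most one solution.
\end{lemma}
\begin{proof}
Let $f$ be entire with $|f|\le Ce^{C|k|^2}$, and bounded on $\bar\Omega_\pm$. The sectors $|\arg(\pm k)|\le\pi/6$ have opening less than $\pi/2$. By the Phragm\'en--Lindel\"of principle $f$ is bounded, hence constant. This applies to $\det\Phi$, which equals $\det m_\pm/\det W\to1$ in $\bar\Omega_\pm$. So $\det\Phi=1$. For a second solution $\tilde m$, it then applies to $\tilde\Phi\Phi^{-1}=\tilde mm^{-1}$, which must equal $I$.
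\end{proof}

For the rest of this section, $u$ is a weak solution on $[0,T]$. Choose $B$ so that $\|u\|_\cG\le B$ and \eqref{Bbound} holds for each $u(t)$. Constants $C$ depend only on $B$, $q$, $T$ and, where it appears, $X$.

\subsection{The Lax pair for weak solutions}
Let $\chi_\epsilon$ be $\chi(\cdot/\epsilon)$ normalized to have integral one, and put
\[
\mathcal M_\epsilon(x,y)=\chi_\epsilon(x-y)+\chi_\epsilon(x+y)+2q\int_0^\infty e^{qz}\chi_\epsilon(x+y+z)\,dz,\qquad x,y\ge0 .
\]
This kernel is smooth and symmetric and vanishes for $|x-y|\ge2\epsilon$. It satisfies $\partial_x^2\mathcal M_\epsilon=\partial_y^2\mathcal M_\epsilon$ and $(\partial_y+q)\mathcal M_\epsilon(x,0)=0$. Its last term defines an operator of norm $O(\epsilon)$ on each $L^p$, so $\mathcal M_\epsilon$ is an approximate identity.

Take $\phi=\mathcal M_\epsilon(x,\cdot)$ in Definition \ref{weakdef}. Then $u^\epsilon=\mathcal M_\epsilon u$ is smooth in $x$, is absolutely continuous in $t$, satisfies the Robin condition, and solves
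\[
iu^\epsilon_t+u^\epsilon_{xx}-2\lambda|u^\epsilon|^2u^\epsilon=F^\epsilon:=2\lambda\big(\mathcal M_\epsilon(|u|^2u)-|u^\epsilon|^2u^\epsilon\big).
\]
As $\epsilon\to0$, we have $F^\epsilon\to0$ in $L^1_\loc(\RR_+\times[0,T])$ and $u^\epsilon\to u$ in $C([0,T];L^2_\loc)$. Hence $\mathsf T^\epsilon\to\mathsf T$ locally uniformly, where the superscript marks objects built from $u^\epsilon$.

Define $\Phi^\epsilon(x,t,k)$ by starting from $\Phi^\epsilon(0,0,k)=I$, solving $\Phi^\epsilon_t=\mathsf M^\epsilon\Phi^\epsilon$ along $x=0$, and then solving $\Phi^\epsilon_x=\mathsf L^\epsilon\Phi^\epsilon$.

\begin{lemma}\label{Philemma}
The functions $\Phi^\epsilon$ converge locally uniformly on $\RR_+\times[0,T]\times\CC$. The limit $\Phi$ is entire in $k$ and satisfies $\det\Phi=1$, $\Phi_x=\mathsf L\Phi$, and
\begin{gather}
|\Phi(x,t_2,k)\Phi(x,t_1,k)^{-1}|\le Ce^{C|k|^2}\qquad\text{for all }x\ge0,\ t_1,t_2\in[0,T],\label{timebound}\\
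\Phi(x,t,k)\,\mathsf J=\mathsf J\,\overline{\Phi(x,t,\bar k)},\qquad \Phi(0,t,k)\,\mathsf R(k)=\mathsf R(k)\,\overline{\Phi(0,t,-\bar k)},\label{symm}
\end{gather}
where $\mathsf R(k)=\begin{psmallmatrix}0&2k-iq\\ -\lambda(2k+iq)&0\end{psmallmatrix}$.
\end{lemma}
\begin{proof}
The matrix $\mathsf Z^\epsilon=\mathsf L^\epsilon_t-\mathsf M^\epsilon_x+[\mathsf L^\epsilon,\mathsf M^\epsilon]$ is off-diagonal, with entries of modulus $|F^\epsilon|$. The function $\Phi_t^\epsilon-\mathsf M^\epsilon\Phi^\epsilon$ vanishes at $x=0$ and solves the $x$-equation with source $\mathsf Z^\epsilon\Phi^\epsilon$. Hence
\begin{equation}\label{approxlax}
\Phi^\epsilon_t=(\mathsf M^\epsilon+\mathsf E^\epsilon)\Phi^\epsilon,\qquad \mathsf E^\epsilon=\int_0^x\mathsf T^\epsilon(x,y)\mathsf Z^\epsilon(y)\mathsf T^\epsilon(y,x)\,dy\to0\quad\text{in }L^1_tL^\infty_{x,k,\loc}.
\end{equation}
Using the $x$-equation, write $\mathsf M^\epsilon\Phi^\epsilon=(i\sigma_3\mathsf U^\epsilon\Phi^\epsilon)_x+\mathsf M_0^\epsilon\Phi^\epsilon$. The entries of $\mathsf M_0^\epsilon$ are quadratic forms in $k$, $u^\epsilon$, $\bar u^\epsilon$.

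Fix $y\ge0$ and $R\ge1$, let $|k|\le R$, and put $\ell=\ell_0/R$. Choose $0\le\phi\in C_c^\infty(y,y+\ell)$ with $\int\phi=1$, $\phi\lesssim\ell^{-1}$ and $|\phi'|\lesssim\ell^{-2}$. Set $Y^\epsilon(t)=\int\phi\,\Phi^\epsilon dx$. On $[y,y+\ell]$ we have $\Phi^\epsilon=\mathsf G^\epsilon Y^\epsilon$, where
\[
\mathsf G^\epsilon(x)=\mathsf T^\epsilon(x,y)\Big(\int\phi(z)\mathsf T^\epsilon(z,y)\,dz\Big)^{-1}.
\]
By \eqref{Tshort}, $\mathsf G^\epsilon$ and its inverse have norm at most $3$ for small $\epsilon$, and they converge uniformly. From \eqref{approxlax},
\[
Y^\epsilon_t=\mathsf B^\epsilon Y^\epsilon,\qquad \mathsf B^\epsilon=\int\big(\phi\,(\mathsf M_0^\epsilon+\mathsf E^\epsilon)-i\phi'\sigma_3\mathsf U^\epsilon\big)\mathsf G^\epsilon dx .
\]
The matrices $\mathsf B^\epsilon$ converge in $L^1(0,T)$, uniformly in $k$. Their limit satisfies $|\mathsf B|\lesssim\ell^{-2}+\ell^{-1}\int_y^{y+1}|u|^2dx$, so $\int_0^T|\mathsf B|\,dt\le CR^2$. Gr\"onwall's inequality gives the convergence and \eqref{timebound}.

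The Robin condition gives, at $x=0$,
\begin{equation}\label{Mboundary}
\mathsf M^\epsilon_{12}=(2k-iq)u^\epsilon,\qquad \mathsf M^\epsilon_{21}=\lambda(2k+iq)\bar u^\epsilon .
\end{equation}
Hence $\mathsf M^\epsilon(0,t,k)\mathsf R(k)=\mathsf R(k)\overline{\mathsf M^\epsilon(0,t,-\bar k)}$, which yields the second symmetry in \eqref{symm}. The first one is inherited from $\mathsf L^\epsilon$ and $\mathsf M^\epsilon$.
\end{proof}

\begin{lemma}\label{Thetalemma}
Let $\zeta$ have size $N$, and suppose that $\mu_N(u(t))\le\mu_*$ on an interval $J\subset[0,T]$. Let $\gamma(\cdot,t)$ be given by Lemma \ref{riccatilemma}. There are a constant vector $\mathbf c$ and a continuous function $\Theta$ such that $\psi:=\Phi\mathbf c=e^{i\theta+\Theta}(\gamma,1)^T$ on $\RR_+\times J$. In the sense of distributions,
\begin{equation}\label{Thetaeq}
\Theta_x=\lambda\bar u\gamma,\qquad \Theta_t=i\lambda\big(2\bar u(u+\zeta\gamma)-\lambda\bar u^2\gamma^2-(\bar u\gamma)_x\big).
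\end{equation}
\end{lemma}
\begin{proof}
Choose $\mathbf c\ne0$ so that $\Phi\mathbf c$ is bounded in $x$ at one time in $J$. By \eqref{timebound}, it is bounded in $x$ at all times. Lemma \ref{riccatilemma} gives the form of $\psi$ and the first identity.

Define $\gamma^\epsilon$ and $\Theta^\epsilon$ from $\Phi^\epsilon\mathbf c$ by the same formula. This is possible on compact sets for small $\epsilon$, and they converge uniformly there. The second row of \eqref{approxlax} gives
\[
\Theta^\epsilon_t=i\lambda\big(\zeta\bar u^\epsilon\gamma^\epsilon-\bar u^\epsilon_x\gamma^\epsilon+|u^\epsilon|^2\big)+O(|\mathsf E^\epsilon|).
\]
Write $\bar u_x^\epsilon\gamma^\epsilon=(\bar u^\epsilon\gamma^\epsilon)_x-\bar u^\epsilon\gamma^\epsilon_x$ and use \eqref{riccati}. After integration against a test function, no derivative of $u^\epsilon$ remains and all terms are at most quadratic in $u^\epsilon$. So we may let $\epsilon\to0$.
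\end{proof}

We also record two consequences of \eqref{fixed}, valid when $J=[0,T]$:
\begin{equation}\label{Gbounds}
\|\zeta\gamma+A_\zeta u\|_\cG\lesssim\|\gamma\|_\infty^2\|u\|_\cG,\qquad \|\gamma\|_\cG\lesssim|\zeta|^{-1}\|u\|_\cG .
\end{equation}

\subsection{The solution $m$ and proof of Theorem \ref{weakth}}
\begin{proposition}\label{mprop}
Define $m$ by \eqref{mdef}, with $\Phi$ from Lemma \ref{Philemma}, and let
\[
\omega(k)=|k|^{\beta-\alpha}+\max_{z\in\{\zeta,\bar\zeta\}}\|u-A_zu\|_{L^2((0,1)\times(0,T))}.
\]
For $x\le X$ and $t\le T$, we have $|\Phi|\le Ce^{C|k|^2}$ on $\CC$. For $k\in\bar\Omega_+$ with $|k|\ge C$,
\begin{equation}\label{mbounds}
|m(x,t,k)-I|\le C\omega(k),\qquad \|2ikm_{12}(\cdot,t,k)-u(t)\|_{H^{-\alpha}(0,X)}\le C\omega(k).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{Tshort}, $|\Phi(x,0,k)|\le Ce^{C|k|}$. With \eqref{timebound}, this gives the bound on $\Phi$.

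For large $k\in\bar\Omega_+$, Lemma \ref{Thetalemma} applies on $[0,T]$ with $\mathbf c=(\gamma_0,1)^T$ and $\Theta(0,0)=0$. Thus $[m]_2=e^\Theta(\gamma,1)^T$. Test the second identity in \eqref{Thetaeq} against a fixed $\phi\in C_c^\infty(0,1)$ with $\int\phi=1$. By \eqref{Gbounds} and \eqref{gammabounds},
\[
\Big|\int\phi(x)\big(\Theta(x,t)-\Theta(x,0)\big)dx\Big|\le C\omega(k).
\]
The oscillation of $\Theta$ in $x$ on bounded intervals is $O(|k|^{-2\nu})$ by \eqref{gammabounds}. So $|\Theta|\le C\omega(k)\le C$ for $x\le X$. This proves the first estimate for the second column.

By \eqref{symm} and the definition of $W$,
\[
[m(x,t,k)]_1=e^{ikx}\mathsf T(x,0,k)[m(0,t,k)]_1,\qquad [m(0,t,k)]_1=\frac{\mathsf R(k)}{2k-iq}\,\overline{[m(0,t,-\bar k)]_2},
\]
where $\mathsf T$ is taken at time $t$. Now \eqref{Tasym} gives the estimate for the first column.

Finally, \eqref{riccati} and \eqref{Thetaeq} give $2ikm_{12}-u=u(e^\Theta-1)-(\gamma e^\Theta)_x$. By \eqref{gammabounds} and \eqref{prod1}, $\|\Theta_x\|_{H^{-\alpha}(0,X)}\le C|k|^{\beta-\alpha}$. Thus $\gamma$ and $\Theta$ are $O(\omega(k))$ in the algebra $H^{1-\alpha}(0,X)$, which multiplies $H^{-\alpha}(0,X)$. The second estimate follows.
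\end{proof}

\begin{proof}[Proof of Theorem \ref{weakth}]
Continuity of translations in $L^2_\loc$ gives $\omega(k)\to0$. By Proposition \ref{mprop} and the symmetry under $\mathsf J$, the function $m$ solves RH problem \ref{RH}. It is unique by Lemma \ref{uniquelemma}. By \eqref{fixed},
\[
2ikm_{12}=e^\Theta\big(A_\zeta u-\lambda A_\zeta(\bar u\gamma^2)\big).
\]
Since $\Theta\to0$ and $\|\gamma\|_\infty\to0$, this tends to $u(x,t)$ at each Lebesgue point. Uniqueness of $u$ follows because the RH problem depends only on $u_0$.
\end{proof}

\section{Estimates for $H^{1,1}$ solutions}\label{apriorisec}
In this section $u$ is an $H^{1,1}$ solution. An \emph{envelope} is a positive sequence $(c_N)$ such that $c_M\le\max(M/N,N/M)^\beta c_N$ for all $M,N$. We prove two estimates.

\begin{proposition}\label{aprioriprop}
Let $c$ be an envelope. If $\|P_Nu_0\|_{(N)}\le c_N$ for all $N$, then $\|P_Nu(t)\|_{(N)}\le Cc_N$ for all $N$ and $0\le t\le T$. The constant depends only on $\beta$, $q$, $T$ and on positive upper and lower bounds for $c_1$. The same holds with $\|\cdot\|_{(N)}$ replaced by $\|\cdot\|_{L^2}$ in both places.
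\end{proposition}

\begin{proposition}\label{smoothingprop}
If $\|u(t)\|_{\cX_\beta}\le B$ on $[0,T]$, then $\|P_Nu\|_\cG\le CN^{-\nu}$ with $C=C(\beta,B,q,T)$.
\end{proposition}

\subsection{A localized conservation law}
A \emph{window of length} $L\in[1,\infty)$ is a function $w(x)=\chi(\frac{x-y}L)+\chi(\frac{x+y}L)$ with $y\ge0$. It is even, so $w'(0)=0$. The window of length $\infty$ is $w=1$.

We need the following bilinear estimate. Let $f=\sum_Mf_M$ in $H^1(\RR)$, where $f_M$ has spectrum in $[-2M,2M]$. Let $\phi$ be Lipschitz on $\RR$ with $|\phi|+|\phi'|\lesssim1$, and supported in an interval of length $4L$. Then
\begin{equation}\label{bilinear}
\Big|\int\phi\,\bar ff'\Big|\lesssim\Big(\sum_MM^{1/2}\|f_M\|_{(L)}\Big)^2 .
\end{equation}
Indeed, integrating by parts when $M<M'$ gives $|\int\phi\bar f_Mf_{M'}'|\lesssim\min(M,M')\|f_M\|_{(L)}\|f_{M'}\|_{(L)}$. The estimate applies to $\phi=Lw'1_{\RR_+}$.

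Take $\zeta=N\ge2|q|$, and put $v=A_Nu$, so that $v'=N(v-u)$. Let $g$ and $h$ be the even and odd parts of $v$. Since $u$ is even,
\begin{equation}\label{gh}
h=g'/N,\qquad u=g-h'/N,\qquad h(0)=0 .
\end{equation}
When $\mu_N(u)\le\mu_*$, define
\[
\rho_N=\frac{N^2|\gamma|^2}{1-\lambda|\gamma|^2},\qquad j_N=\frac{2N^2\im(\bar\gamma u)}{1-\lambda|\gamma|^2},
\]
and
\[
Q_N=\int_0^\infty w\rho_N\,dx+\frac{\lambda N}2w(0)\log\frac{1+\lambda\frac{N+q}{N-q}|\gamma(0)|^2}{1-\lambda|\gamma(0)|^2}.
\]

\begin{lemma}\label{conslemma}
After decreasing $\mu_*$, the following holds. Suppose that $\mu=\mu_N(u(t))\le\mu_*$ on a time interval. Let $w$ be a window of length $L$, and put $U=\|u\|_{-\alpha,N,L}$. Then on that interval
\begin{gather}
\frac{dQ_N}{dt}=\int_0^\infty w'j_N\,dx,\label{cons}\\
\Big|Q_N-\frac12\int_\RR w|v|^2\Big|\lesssim\Big(\mu^2+\frac1{NL}\Big)U^2+|q|\mu^2,\label{Qquad}\\
\Big|\int_0^\infty w'j_N\Big|\lesssim\frac NLU^2,\qquad \Big|\int_0^\infty w'\big(j_N-2\im(\bar vv')\big)\Big|\lesssim\frac NL\mu^2U^2 .\label{jquad}
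\end{gather}
\end{lemma}
\begin{proof}
Let $\psi$ be as in Lemma \ref{Thetalemma}, and let $\Lambda=\log(|\psi_2|^2-\lambda|\psi_1|^2)$. At $k=iN/2$ the diagonal of $\mathsf M$ is imaginary and $\mathsf M_{21}-\lambda\overline{\mathsf M_{12}}=2i\lambda N\bar u$. The Lax equations and \eqref{Mboundary} therefore give
\[
\Lambda_x=-N-\frac{2\lambda}N\rho_N,\qquad \Lambda_t=\frac{2\lambda}Nj_N,\qquad \frac d{dt}\Big((N-q)|\psi_2|^2+\lambda(N+q)|\psi_1|^2\Big)\Big|_{x=0}=0 .
\]
These identities contain no derivative of $u$, and now $u^\epsilon\to u$ locally uniformly up to the boundary. So they follow from \eqref{approxlax} by letting $\epsilon\to0$. By the first and third identities, $Q_N$ differs by a constant from $\frac{\lambda N}2\int_0^\infty w'(\Lambda+Nx)\,dx$. The second gives \eqref{cons} for $L<\infty$. Taking $y=0$ and $L\to\infty$ gives the case $w=1$.

Let $z=N\gamma/(1-\lambda|\gamma|^2)$. By \eqref{cubic}, \eqref{prod1} and a geometric series,
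\[
\|v\|_{1-\alpha,N,L}\lesssim U,\qquad \|N\gamma+v\|_{1-\alpha,N,L}+\|z+v\|_{1-\alpha,N,L}\lesssim\mu^2U .
\]
We have $j_N=2N\im(\bar zu)$, $2\im(\bar vv')=-2N\im(\bar vu)$ and $[w']_N\lesssim1/L$. So Lemma \ref{productlemma} gives \eqref{jquad}.

Since $\rho_N=N\gamma\bar z$, we also have $\int_0^\infty w\big|\rho_N-|v|^2\big|\lesssim\mu^2U^2$. By \eqref{cubic} with $L=1/N$, $|\gamma+v/N|\lesssim\mu^3$. Hence the boundary term in $Q_N$ equals $N^{-1}w(0)|v(0)|^2+O(|q|\mu^2+N\mu^4)$, and $N\mu^2\le U^2$. By \eqref{gh}, $|v|^2=|g|^2+|h|^2+(|g|^2)'/N$, and so
\[
\int_0^\infty w|v|^2+\frac{w(0)}N|v(0)|^2=\frac12\int_\RR w|v|^2-\frac1N\int_0^\infty w'|g|^2 .
\]
The last term is $O(U^2/(NL))$, which proves \eqref{Qquad}.
\end{proof}

\subsection{Proof of Proposition \ref{aprioriprop}}
Given $\kappa$, put $u_\kappa=S_\kappa u$ and $u_M=P_Mu$ for $M>\kappa$. Let $e_M=\|u_M\|_{(M)}$.

\begin{lemma}\label{steplemma}
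There are $\delta,\delta_1,C_0>0$, depending only on $\alpha$ and $\beta$, with the following property. Let $\kappa\ge(1+|q|)/\delta$, and let $(d_N)_{N\ge\kappa}$ be an envelope with $d_\kappa^2\le\delta_1\kappa$. If $e_N(t_0)\le d_N$ for all $N\ge\kappa$, then $e_N(t)\le C_0d_N$ for all $N\ge\kappa$ and $t\in[t_0,t_0+\delta]$. If instead $e_M=\|u_M\|_{L^2}$, the same holds for all $t\ge t_0$.
\end{lemma}
\begin{proof}
Define $E=\cK e$ by $E_N=\sum_{M\ge\kappa}\min(M/N,N/M)^\alpha e_M$. The operator $\cK$ is bounded on $\ell^\infty$, and $\cK d\lesssim d$ because $\beta<\alpha$. Also $E_{2N}\le2E_N$, and $E_\kappa$ is continuous in $t$.

For $\kappa\le M\le N$ we have $\|u_M\|_{(1/N)}\lesssim(M/N)^{1/2}e_M$ and $\|u_M\|_{(N)}\lesssim(N/M)^{1/2}e_M$. For $M>N$ we have $\|u_M\|_{-\alpha,N,N}\lesssim(N/M)^\alpha e_M$. Summing over $M$ and writing $U_N=\|u\|_{-\alpha,N,N}$, we get
\begin{equation}\label{muU}
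\mu_N\lesssim N^{-1/2}E_N,\qquad U_N\lesssim(N/\kappa)^{1/2}E_\kappa,\qquad U_N\lesssim(N/\kappa)E_N .
\end{equation}

Assume that $E_\kappa^2\le\delta\kappa$ on $[t_0,t_1]$, where $t_1\le t_0+\delta$. Then $\mu_N^2\le U_N^2/N\lesssim\delta$, so Lemma \ref{conslemma} applies to all $N\ge\kappa$ if $\delta$ is small. By \eqref{muU},
\begin{equation}\label{errors}
\mu_N^2U_N^2+N^{-2}U_N^2+|q|\mu_N^2\lesssim\delta E_N^2 .
\end{equation}

Let $N>\kappa$, and put $f=A_{2N}A_Nu$ and $p=f'/(2N)$. Then $v=A_Nu=f-p$ and $\tilde v:=A_{2N}u=f-2p$. Since $\bar pf'$ is real,
\begin{equation}\label{differences}
|\tilde v|^2-|v|^2=3|p|^2-\frac{(|f|^2)'}{2N},\qquad \im(\bar{\tilde v}\tilde v')-\im(\bar vv')=3\im(\bar pp')-\big(\im(\bar fp)\big)' .
\end{equation}
We have $\|f\|_{(N)}+\|p\|_{(N)}\lesssim U_N$. The operator $u\mapsto p$ has symbol $iN\xi/((N-i\xi)(2N-i\xi))$. Let $p_M$ be the image of $u_M$. Then
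\[
e_N\lesssim\|p\|_{(N)},\qquad \|p_M\|_{(N)}\lesssim\min(M/N,N/M)(1+N/M)^{1/2}e_M,
\]
and consequently
\begin{equation}\label{pbounds}
e_N\lesssim\|p\|_{(N)}\lesssim E_N,\qquad \sum_M(M/N)^{1/2}\|p_M\|_{(N)}\lesssim E_N .
\end{equation}

Apply Lemma \ref{conslemma} at $N$ and at $2N$, with the same window $w$ of length $N$. Integrate by parts in the exact derivatives in \eqref{differences}, using $w'(0)=0$. They contribute $O(N^{-2}U_N^2)$. By \eqref{errors},
\begin{align*}
Q_{2N}-Q_N&=\frac32\int_\RR w|p|^2+O(\delta E_N^2),\\
\frac d{dt}(Q_{2N}-Q_N)&=6\int_0^\infty w'\im(\bar pp')+O(\delta E_N^2)=O(E_N^2).
\end{align*}
The last step uses \eqref{bilinear} and \eqref{pbounds}. Integrating in time and taking the supremum over windows, we obtain
\begin{equation}\label{stepineq}
e_N(t)^2\lesssim E_N(t_0)^2+\delta E_N(t)^2+\int_{t_0}^tE_N^2\,dt' .
\end{equation}
For $N=\kappa$, the bounds \eqref{pbounds} hold with $A_\kappa u$ in place of $p$. So \eqref{stepineq} also holds for $N=\kappa$, by using $Q_\kappa$ alone.

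The bounded sequence $e^*_N=\sup_{[t_0,t_1]}e_N$ therefore satisfies $e^*\lesssim d+\delta^{1/2}\cK e^*$. For small $\delta$, iteration of this inequality gives $e^*\le C_0d$. Hence $E_\kappa^2\lesssim d_\kappa^2\le\delta_1\kappa$, and so $E_\kappa^2\le\delta\kappa/2$ if $\delta_1$ is small. This bound holds at $t_0$ as well. By continuity, we can take $t_1=t_0+\delta$.

If $e_M=\|u_M\|_{L^2}$, use $w=1$. Then \eqref{muU} and \eqref{pbounds} hold with $L^2$ norms, and the integral in \eqref{stepineq} is absent. So there is no restriction on $t_1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{aprioriprop}]
The function $u^K(x,t)=K^{-1}u(x/K,t/K^2)$ solves \eqref{NLS} with parameter $q/K$. Moreover,
\[
\|P_Nu^K\|_{(N)}=K^{-1/2}\|P_{NK}u\|_{(N/K)}\quad(N\ge2),\qquad \|P_1u^K\|_{(1)}=K^{-1/2}\|S_Ku\|_{(1/K)}
\]
at corresponding times. Thus $\|P_Nu_0^K\|_{(N)}\lesssim K^{-\nu}c_N$, and the conclusion for $u^K$ implies the conclusion for $u$. We may therefore assume that $C_*c_1^2\le\delta_1/2$, where $C_*=C_*(\alpha,\beta)$ is the constant in \eqref{density} below.

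Suppose that $\|P_Nu(t)\|_{(N)}\le C_nc_N$ on $[0,t_0]$, where $t_0=n\delta$ and $C_n\ge1$. This is true for $n=0$. We extend the bound to $[0,t_0+\delta]$.

Put $B=C_nc_1$, so that $\|u(t)\|_{\cX_\beta}\le B$ on $[0,t_0]$. Summing over frequencies gives, for $L\ge N$,
\begin{equation}\label{UL}
\|u\|_{-\alpha,N,L}\lesssim L^{1/2}\|u\|_{\cX_\beta},\qquad \|S_Lu\|_{(L)}\lesssim\|A_Nu\|_{(L)}+L^{1/2}N^{-\nu}\|u\|_{\cX_\beta}.
\end{equation}
For the second bound, write $S_L=S_N+\sum_{N<M\le L}P_M$. In particular, $\|A_Nu_0\|_{(L)}\lesssim c_1L^{1/2}$. For $N$ large in terms of $B$ and $q$, \eqref{mubound} allows us to apply Lemma \ref{conslemma} on all of $[0,t_0]$, with windows of length $L$. Together with \eqref{UL}, it gives
\begin{equation}\label{density}
L^{-1}\|S_Lu(t_0)\|^2_{(L)}\le C_*c_1^2+C(B,q)\big(N^{-2\nu}+Nt_0/L\big).
\end{equation}
The constant $C_*$ is independent of $B$ and $t_0$.

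Choose first $N$ and then $\kappa=L$ so large that the right side of \eqref{density} is at most $\delta_1$. We also require $\kappa\ge(1+|q|)/\delta$ and $B\kappa^\beta\le(\delta_1\kappa)^{1/2}$. Then Lemma \ref{steplemma} applies at $t_0$ with
\[
d_M=(\delta_1\kappa)^{1/2}c_M/c_\kappa .
\]
On $[t_0,t_0+\delta]$ it gives $\|P_Mu\|_{(M)}\lesssim d_{\max(M,\kappa)}$ for all $M$, because $P_Mu=P_M(u_\kappa+u_{2\kappa})$ for $M\le\kappa$. Since $c_M\ge c_1\kappa^{-\beta}$ for $M\le\kappa$, this is the required bound with a new constant $C_{n+1}$. The step $\delta$ does not depend on $n$, so induction proves the first assertion.

In the $L^2$ case, $\|S_\kappa u_0\|_{L^2}\lesssim c_1\kappa^\beta$. So for large $\kappa$ the last statement of Lemma \ref{steplemma} applies at $t_0=0$, with the same $d$.
\end{proof}

\subsection{Proof of Proposition \ref{smoothingprop}}
Constants $C$ now depend only on $B$, $q$, $T$. Put $Z=1+\|u\|_\cG^2$. Choose $N_0\ge2|q|$ so that $\mu_N\le\mu_*$ on $[0,T]$ for $N\ge N_0$, and take $\zeta=N\ge N_0$.

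By \eqref{Mboundary}, $\Theta_t=i\lambda((N+q)\bar u\gamma+|u|^2)$ at $x=0$. Combining this with \eqref{Thetaeq}, we find for $\phi\in C_c^\infty(\RR_+)$ real that
\begin{multline}\label{momentum}
-\frac d{dt}\int_0^\infty\phi\im(\bar u\gamma)\,dx=\Big(\phi|u|^2+\big((N+q)\phi+\phi'\big)\re(\bar u\gamma)\Big)\Big|_{x=0}\\
+\int_0^\infty\Big(\phi''\re(\bar u\gamma)+\phi'\re\big(2\bar u(u+N\gamma)-\lambda\bar u^2\gamma^2\big)\Big)dx .
\end{multline}
As in Lemma \ref{conslemma}, the boundary terms are justified by the uniform convergence of $u^\epsilon$.

\emph{The boundary values.} Take $\phi=\chi$. By \eqref{Gbounds}, \eqref{cubic} and \eqref{mubound},
\[
\Big|\int_0^T\big(|u|^2+(N+q)\re(\bar u\gamma)\big)(0,t)\,dt\Big|\le CZ .
\]
With $N=N_0$ and $|\gamma|\le1/2$, this gives $\int_0^T|u(0,t)|^2dt\le CZ$. Using it again for general $N$, we get
\begin{equation}\label{trace}
\Big|\int_0^T\re(\bar u\gamma)(0,t)\,dt\Big|\le CZ/N .
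\end{equation}

\emph{Comparison of two windows.} Let $L=KN$, with $K$ to be chosen. Let $w_1$ and $w_L$ be the windows of lengths $1$ and $L$ with the same center. Take $\phi(x)=\int_0^x(w_1-w_L/L)$. Then $\phi(0)=0$, and $\phi1_{\RR_+}$ is admissible in \eqref{bilinear}. Also $\sum_{n\ge0}\sup_{[n,n+1]}(|\phi'|+|\phi''|)\lesssim1$.

We have $\im(\bar u\gamma)=-N^{-2}\im(\bar vv')+N^{-1}\im(\bar u(N\gamma+v))$, and
\[
\sum_MM^{1/2}\|P_Mv\|_{(L)}\le C\sum_MM^{1/2+\beta}\min(1,N/M)(1+L/M)^{1/2}\le CK^{1/2}N^{1/2+\beta}.
\]
So \eqref{bilinear}, \eqref{cubic} and \eqref{UL} give $|\int_0^\infty\phi\im(\bar u\gamma)|\le CKN^{-2\nu}$. Now \eqref{momentum}, \eqref{trace} and \eqref{Gbounds}, with $\|\gamma\|_\infty\le CN^{-\nu}$, yield
\begin{equation}\label{compare}
\Big|\int_0^T\!\!\int_0^\infty\phi'\re\big(\bar u(u-v)\big)\,dx\,dt\Big|\le CKZN^{-2\nu}.
\end{equation}
By \eqref{gh},
\[
\re\big(\bar u(u-v)\big)=\big(|h|^2+|h'/N|^2\big)-\frac1{2N}\big(|v|^2-2|h|^2\big)',
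\]
and the first bracket is the even part of $|u-v|^2$. In \eqref{compare}, the exact derivative contributes
\[
\frac{\phi'(0)}{2N}\int_0^T|v(0,t)|^2dt+O(Z/N).
\]
This is at least $-CZN^{-2\nu}$, since $\phi'(0)\ge-2/L$ and $|v|\lesssim N\mu_N\le CN^{1-\nu}$. Therefore
\begin{equation}\label{twowindows}
\int_0^T\!\!\int_\RR w_1|u-v|^2\le\frac1L\int_0^T\!\!\int_\RR w_L|u-v|^2+CKZN^{-2\nu}.
\end{equation}

\emph{Conclusion.} Let $G(N)=\|u-A_Nu\|_\cG^2$. We have
\[
\|S_L(u-v)\|_{(L)}\le C\sum_{M\le L}\min(1,M/N)(L/M)^{1/2}M^\beta\le CL^{1/2}N^{-\nu}.
\]
Also $\|(1-S_L)(u-v)\|_\cG^2\le4\|(1-S_L)u\|^2_\cG\lesssim G(L)$, because $(1-\chi(\xi))(1+i/\xi)$ is the Fourier transform of a finite measure. Taking the supremum over centers in \eqref{twowindows} gives
\[
G(N)\le C'G(KN)+CKZN^{-2\nu}
\]
with an absolute constant $C'$. Choose $K$ with $C'K^{-2\nu}\le1/2$. The quantity $\sup_{N\ge N_0}N^{2\nu}G(N)$ is finite since $u\in C([0,T];H^1)$. It is therefore at most $CZ$.

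It follows that $\|u\|_\cG^2\le2\|A_Nu\|_\cG^2+2G(N)\le CN^{2\beta}+CZN^{-2\nu}$. One large choice of $N$ gives $Z\le C$. Finally, $\|P_Nu\|_\cG^2\lesssim G(N)$ for $N\ge2$, and $\|P_Nu\|^2_\cG\lesssim Z$ for all $N$. This proves the proposition.\qed

\section{Proof of Theorem \ref{mainth}}\label{proofsec}
\subsection{Solvability, reconstruction and continuity}
Let $\tilde\chi$ be an even Schwartz function with $\tilde\chi(0)=1$, whose Fourier transform is nonnegative and supported in $[-\frac14,\frac14]$. For dyadic $n$, put
\begin{equation}\label{approxdata}
u_0^n=\tilde\chi(\cdot/n)\,S_nu_0 .
\end{equation}
These are even Schwartz functions converging to $u_0$ in distributions. Only $P_Mu_0$ with $N/8\le M\le8N$ contribute to $P_Nu_0^n$. So if $\|P_Nu_0\|_{(N)}\le c_N$ for an envelope $c$, then $\|P_Nu_0^n\|_{(N)}\lesssim c_N$. In particular, $u_0^n$ is bounded in $\cX_\beta$.

Now let $u_0^n\in H^{1,1}$ be any sequence that is bounded in $\cX_\beta$ and converges to $u_0$ in distributions. Fix $T$ and $X$. Propositions \ref{aprioriprop} (with $c_N=CN^\beta$) and \ref{smoothingprop} give, uniformly in $n$,
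\begin{equation}\label{uniform}
\sup_{t\le T}\|u^n(t)\|_{\cX_\beta}\le C,\qquad \|P_Nu^n\|_\cG\le CN^{-\nu}.
\end{equation}
Hence $\|u^n\|_\cG\le C$ and $\|u^n-A_\zeta u^n\|_\cG\le C\sum_M\min(1,M/|k|)M^{-\nu}\le C|k|^{-\nu}$ on $\bar\Omega_+$. For $x\le X$ and $t\le T$, Proposition \ref{mprop} now gives
\begin{equation}\label{uniformm}
|\Phi^n|\le Ce^{C|k|^2},\qquad |m^n-I|+\|2ikm^n_{12}-u^n\|_{H^{-\alpha}(0,X)}\le C|k|^{\beta-\alpha}.
\end{equation}
The first bound holds on $\CC$, and the second for $k\in\bar\Omega_+$ with $|k|\ge C$.

Let $(x_n,t_n)\to(x,t)$ in $[0,X]\times[0,T]$. The entire functions $\Phi^n(x_n,t_n,\cdot)$ form a normal family. By Proposition \ref{weylprop}$(iii)$, $W^n\to W$ pointwise for large $k$. So by \eqref{uniformm} and the symmetry under $\mathsf J$, every limit point defines through \eqref{mdef} a solution of RH problem \ref{RH} for $u_0$ at $(x,t)$. This proves existence.

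By Lemma \ref{uniquelemma}, the limit point is unique. Since this holds for all convergent sequences $(x_n,t_n)$ and along all subsequences, $m^n(\cdot,\cdot,k)\to m(\cdot,\cdot,k)$ uniformly on $[0,X]\times[0,T]$ for each large $k\in\bar\Omega_+$. The second bound in \eqref{uniformm} then shows that $u^n$ is Cauchy in $C([0,T];H^{-\alpha}(0,X))$. Its limit $u$ satisfies $u(0)=u_0$, \eqref{uniform} and \eqref{uniformm}, and hence \eqref{recover}.

We have shown that \eqref{uniformm} holds for all data in $\cX_\beta$, with constants that are uniform on bounded sets. The same argument therefore applies to sequences of general data. This proves $(a)$.

\subsection{Data in $\cY$}
The RH problem does not involve $\alpha$ or $\beta$, so we may take $\beta=1/8$. The envelope
\begin{equation}\label{envelope}
c_N=N^{-\beta}+\sum_M\min(M/N,N/M)^\beta\|P_Mu_0\|_{(M)}
\end{equation}
is square summable. For the data \eqref{approxdata}, Proposition \ref{aprioriprop} gives $\|P_Nu^n(t)\|_{(N)}\le Cc_N$. The functions $\tilde\chi(\cdot-y)P_Mu^n$ have boundedly overlapping spectra, and $\tilde\chi\ge1/2$ on $[-1,1]$. By Plancherel's theorem,
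\[
\|(1-S_N)u^n(t)\|^2_{(1)}\le C\sum_{M>N}c_M^2 .
\]
By Bernstein's inequality and \eqref{uniform},
\[
\int_0^T\!\!\int_y^{y+1}|P_Mu^n|^3\le\|P_Mu^n\|_\infty\|P_Mu^n\|_\cG^2\le CM^{1/2+\beta-2\nu}=CM^{-1/8}.
\]
For fixed $N$, $S_Nu^n\to S_Nu$ locally uniformly. Hence $u^n\to u$ in $C([0,T];L^2_\loc)$ and in $L^3_\loc$, and $\sup_{t\le T}\|u(t)\|_{(1)}<\infty$. Passing to the limit in Definition \ref{weakdef} shows that $u$ is a weak solution. It is unique by Theorem \ref{weakth}. This proves $(b)$.

\subsection{Data in $H^s$}
Take $\beta>|s|$. By density, it is enough to show that if $u_0^n\in H^{1,1}$ converges in $H^s$, then $u^n$ is Cauchy in $C([0,T];H^s)$.

Define $c^n$ from $u_0^n$ by \eqref{envelope}, with $L^2$ norms. The sequences $(N^sc_N^n)_N$ converge in $\ell^2$. By Proposition \ref{aprioriprop}, $u^n(t)$ is bounded in $H^s$, and $(1-S_N)u^n(t)\to0$ in $H^s$ as $N\to\infty$, uniformly in $n$ and $t\le T$. Fix $\alpha'\in(\alpha,1/2)$. In view of $(a)$, it remains to prove that
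\begin{equation}\label{tight}
\sup_{n,\;t\le T}\|u^n(t)\|_{H^{-\alpha'}(2L,\infty)}\to0\qquad(L\to\infty).
\end{equation}

Fix a large $\zeta=N$. By \eqref{cubic}, the functions $\gamma^n(\cdot,t)$ are bounded in $H^{1-\alpha}(\RR)$. Subtracting the equations \eqref{fixed} shows that $\gamma^n(\cdot,0)$ is Cauchy, first in the norm $[\,\cdot\,]_N$ and then in $H^{1-\alpha}(\RR)$. By \eqref{cons} and \eqref{jquad},
\[
\Big|\frac d{dt}\int_0^\infty\big(1-\chi(x/L)\big)\rho_N^n\,dx\Big|\le C/L .
\]
Since $\rho_N^n$ is comparable to $N^2|\gamma^n|^2$, we get $\|\gamma^n(t)\|_{L^2(2L,\infty)}\to0$ uniformly in $n$ and $t\le T$. By interpolation, the same holds in $H^{1-\alpha'}(2L,\infty)$. Now \eqref{tight} follows from $u^n=\gamma^n_x-N\gamma^n+\lambda\bar u^n(\gamma^n)^2$. This proves $(c)$.\qed

\section{Proof of Theorem \ref{decayth}}\label{decaysec}
Let $\Phi$ be the function of Lemma \ref{Philemma} for the $H^{1,1}$ solution. For $\im k>0$ define $\hat W$ by
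\[
[\hat W]_2=(b,a)^T,\qquad [\hat W(k)]_1=\Delta(k)^{-1}\mathsf R(k)\overline{[\hat W(-\bar k)]_2}.
\]
For $\im k<0$ put $\hat W(k)=\mathsf J\overline{\hat W(\bar k)}\mathsf J^{-1}$. We claim that $\hat m=\Phi\hat We^{i\theta\sigma_3}$ solves \eqref{LLRH}.

By the definition of $\Delta$, $\det\hat W=1$. Using $|a|^2-|b|^2=1$ on $\RR$, we compute
\[
\hat W(k-i0)^{-1}\hat W(k+i0)=\begin{pmatrix}1-|r|^2&\bar r\\ -r&1\end{pmatrix}.
\]
At $\xi_1$ the vectors $\Delta[\hat W]_1$ and $[\hat W]_2$ are parallel. Comparing their second entries gives $\Res_{k=\xi_1}[\hat W]_1=\mathsf c\,[\hat W(\xi_1)]_2$. Since $\Phi$ is entire, the jump condition and the residue condition at $\xi_1$ follow. The condition at $\bar\xi_1$ follows by symmetry.

It remains to check the normalization. For large $k\in\Omega_+$ we have $[\hat m]_2=ae^\Theta(\gamma,1)^T$. As $x\to\infty$, $\gamma\to0$, and $\Theta$ has a limit because $\bar u\gamma\in L^1$. Test \eqref{Thetaeq} against a fixed bump function translated to $+\infty$. Since $u\in C([0,T];L^2)$, the limit of $\Theta$ is independent of $t$. So $[\hat m]_2\to(0,1)^T$ as $x\to\infty$ for every $t$, as it does at $t=0$. Thus $e^{ikx}[\hat m]_2$ is the Jost solution of $u(\cdot,t)$. By analytic continuation, this holds for all $\im k\ge0$.

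Since $u(\cdot,t)\in L^1$, the Volterra equations and the Riemann--Lebesgue lemma give
\[
[\hat m]_2\to(0,1)^T,\qquad e^{ikx}\mathsf T(x,0,k)-\diag(1,e^{2ikx})\to0
\]
as $k\to\infty$ in $\im k\ge0$. By \eqref{symm},
\[
[\hat m(x,t,k)]_1=e^{ikx}\mathsf T(x,0,k)\,\Delta(k)^{-1}\mathsf R(k)\overline{[\hat m(0,t,-\bar k)]_2}\to(1,0)^T .
\]
The lower half-plane follows by symmetry.\qed

\appendix
\section{Examples at the endpoints}\label{exampleapp}
We prove Theorem \ref{sharpth}. For $q=0$, even solutions on the line solve \eqref{NLS}. The first example is the explicit solution used in \cite{KPV}. The second combines dispersive focusing \cite{BS} with a perturbation argument of the type used in \cite{VV}.

$(a)$ The function
\[
u(x,t)=(1-t)^{-1/2}\exp\Big(-\frac{ix^2}{4(1-t)}+2i\lambda\log(1-t)\Big)
\]
is a weak solution on $[0,T]$ for each $T<1$. By Theorem \ref{weakth}, it is given by \eqref{recover}. As $t\uparrow1$, $e^{-2i\lambda\log(1-t)}u(t)$ converges in $\mathcal D'(\RR)$ to a nonzero multiple of the Dirac mass at $0$. This is not in $H^{-\alpha}_\loc$, so $u(t)$ is unbounded in $H^{-\alpha}(0,1)$.

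$(b)$ Let $V=e^{it\partial_x^2}V_0$, where the Fourier transform of $V_0\ne0$ is even, smooth and supported in $1<|\xi|<2$. By stationary phase, for $l=0,1$ we have $|\partial_x^lV|\le C\langle t\rangle^{-1/2}$ everywhere, and $|\partial_x^lV|\le C(1+|x|+|t|)^{-2}$ outside $\{|t|\le|x|\le5|t|\}$. Put
\[
v=\sum_Nv_N,\qquad v_N(x,t)=N^{1/2}V\big(Nx,N^2(t-1)\big).
\]
The series converges uniformly for $t\le T<1$.

At $t=0$ we have $|\partial_x^lv_N|\le CN^{l-1/2}$ for $N\le|x|\le5N$, and $|\partial_x^lv_N|\le CN^{-2}$ elsewhere. Each unit interval meets boundedly many of these regions. By interpolation, $v(0)\in C_b^{1/2}\cap H^{1/2}_{\mathrm{ul}}$.

At $t=1$ the series converges in $L^1$ and in $L^2(|x|>1)$. Its terms have disjoint spectra and equal $L^2$ norms, so $v(1)\notin L^2(0,1)$. Since $v(t)\to v(1)$ in distributions, $\|v(t)\|_{L^2(0,1)}\to\infty$ as $t\uparrow1$.

Next,
\[
\|v_N\|^4_{L^4(\RR\times(0,1))}\le C\int_0^1\|v_N(t)\|_\infty^2\,dt\le CN^{-1}\log(2N),
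\]
so $v\in L^4(\RR\times(0,1))$. By the Strichartz estimates, the Duhamel operator maps $L^{8/7}_tL^{4/3}_x$ into $L^8_tL^4_x\cap C_tL^2_x$. On $[0,1]$ it therefore maps $L^{4/3}_{x,t}$ into $L^4_{x,t}\cap C_tL^2_x$. For small $\epsilon>0$, a contraction in $L^4_{x,t}$ gives an even solution $u=\epsilon v+z$ with $z(0)=0$ and $z\in C([0,1];L^2)$.

This $u$ is a weak solution on $[0,T]$ for each $T<1$, and $\|u(t)\|_{L^2(0,1)}\to\infty$ as $t\uparrow1$. By uniqueness, the datum $\epsilon v(0)$ has no weak solution on $[0,1]$.\qed

\end{document}
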